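\documentclass[a4paper,aps,prl,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Master Stability Functions to All Orders for Large Networks of Randomly Mismatched Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the extended master stability equation of Sun, Bollt and Nishikawa gives the first term of a convergent series for the synchronization error of the nonlinear network, at every node and uniformly in time. For independent Gaussian mismatch of size $\varepsilon$ on a random regular or vertex-transitive network of $N$ units, this holds for $\varepsilon\le c/\sqrt{\ln N}$, whereas the usual perturbation argument needs $\varepsilon\le c/\sqrt N$. It is therefore enough that the largest single mismatch lie below a constant independent of $N$. On arbitrary undirected networks in the stable regime the range is $\varepsilon\le cN^{-1/4}$. Both ranges are optimal, the second in the class of networks with links of either sign.
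\end{abstract}

\maketitle

{\it Introduction ---}
Synchronization of coupled oscillators underlies phenomena as different as laser arrays, power grids and neural rhythms~\cite{PRK}. When the units are identical, the master stability function (MSF) decides the linear stability of synchrony for all networks at once~\cite{PC}. Real units differ slightly, and what one observes is a {\it near-synchronous state} (NSS). We study this state in the system
\begin{equation}\label{net}
\dot w_i=f(w_i,\mu_i)-g\sum_{j=1}^N L_{ij}H(w_j),\qquad i=1,\dots,N,
\end{equation}
where $w_i\in\R^m$ and $\mu_i\in\R^p$ are the state and parameter of unit $i$, $L$ is the graph Laplacian, $g>0$, and $f$ and $H$ are real analytic.

Restrepo, Ott and Hunt used a linearization of Eq.~(\ref{net}) to study desynchronization bursts~\cite{ROH}. Sun, Bollt and Nishikawa reduced it to one forced equation, whose response defines an extended MSF, and showed that the linearized error is proportional to the mismatch~\cite{SBN}. The linear theory has since been applied to mismatch in the coupling~\cite{SP} and to random mismatch~\cite{MS14}, and perturbative corrections to the stability boundary have been computed~\cite{AA,NPS}. For the nonlinear system, near-synchrony has been proved under strong coupling~\cite{PERV,PL}. In particular, Ref.~\cite{PERV} bounds the node-averaged error with a size-independent constant, but the mismatch it admits depends on the network. Scalable bounds are also known for linear units under a small-gain condition~\cite{ACF}.

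These results leave open how small the mismatch must be for the extended MSF to describe a {\it large} nonlinear network. Diagonalizing $L$ controls the Euclidean norm of the error, while linearization requires a small error at every node. Bounding one by the other restricts a mismatch of size $\varepsilon$ per node to $\varepsilon\lesssim N^{-1/2}$, and for unfavorable mismatch patterns a power of $N$ is really lost. In this letter we show that for random mismatch, on almost every regular network, there is no such loss. We assume no more about stability than a uniform version of the condition in Ref.~\cite{SBN}.

{\it Near-Synchronous State under Random Mismatch ---}
We make three assumptions.

$i)$ {\it Network.} $L$ is symmetric, $L\one=0$ for $\one=[1,\dots,1]^T$, and the other eigenvalues $\lambda_2,\dots,\lambda_N$ lie in a fixed interval $[a,b]$ with $0<a<b\le2$. The upper bound is a normalization of $g$. We put $W=I-L$, so that $\|W\|_2\le1$. For a $d$-regular graph, $W$ is the adjacency matrix divided by $d$. A uniformly random $d$-regular graph with fixed $d\ge3$ satisfies the assumption with probability tending to one if $(a,b)$ contains both points $1\pm2\sqrt{d-1}/d$~\cite{Fri}.

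$ii)$ {\it Dynamics.} The nominal unit $\dot s=f(s,\mu_0)$ has a compact forward-invariant set $K$, which the flow carries into its interior after some time. Along every orbit in $K$ and for every $\alpha\in[ga,gb]$, the transition matrix of $\dot\xi=[D_wf-\alpha DH]\xi$ obeys
\begin{equation}\label{stab}
\|\Phi_\alpha(t,\tau)\|\le\gamma e^{-\lambda(t-\tau)},\qquad t\ge\tau,
\end{equation}
with fixed $\gamma,\lambda>0$. This is the bound assumed in Ref.~\cite{SBN}, imposed on all of $K$. It allows chaotic units. It is stronger than negativity of a typical Lyapunov exponent, and it excludes the bursts of Ref.~\cite{ROH}.

$iii)$ {\it Mismatch.} $\mu_i=\mu_0+\varepsilon z_i$, where the $z_i$ are independent and identically distributed, have mean zero, and are independent of the network. Joint cumulants of order $j$ of the components of $z_i$ are at most $j!$ in modulus. Any law with a finite exponential moment satisfies this after rescaling. We set $\theta=1/2$ for a Gaussian law and $\theta=1$ otherwise.

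Following Ref.~\cite{SBN}, we write $\bar w$ and $\bar\mu$ for node averages, $\eta_i=w_i-\bar w$ and $\delta\mu_i=\mu_i-\bar\mu$. The projection $\Pi=I-\one\one^T/N$ removes the average. Positive constants $c$, $C$, $\nu$ may depend on $f,H,\mu_0,K,g,a,b$, but never on $N$, $L$, $\varepsilon$ or $t$. The values of $c$ and $C$ may change from line to line.

{\it Nonlinear Variational Equation and Master Stability Hierarchy ---}
Let $R_f$ and $R_H$ be the Taylor remainders, of order two and higher, of $f(w_i,\mu_i)$ and $H(w_i)$ about $(\bar w,\bar\mu)$. Equation~(\ref{net}) is exactly equivalent to
\begin{eqnarray}
\dot{\bar w}&=&f(\bar w,\bar\mu)+\frac1N\sum_i(R_f)_i,\label{mean}\\
\dot\eta&=&\big[I\otimes D_wf-gL\otimes DH\big]\eta+D_\mu f\,\delta\mu+R,\label{var}
\end{eqnarray}
where $R=\Pi R_f-gLR_H$ and the derivatives are taken at $(\bar w,\bar\mu)$.

Regard the true average $\bar w(t)$ as given, substitute $\eta=\eta^{(1)}+\eta^{(2)}+\cdots$ in Eq.~(\ref{var}), and collect terms of equal degree in $\delta\mu$. With $\eta^{(j)}(0)=0$, this defines each $\eta^{(j)}$ by a linear equation forced by lower orders. Let $u_l$ be orthonormal eigenvectors of $L$, and put $\alpha_l=g\lambda_l$ and $\psi_l=\sum_iu_{li}\delta\mu_i$. Then $\eta^{(1)}=\sum_{l\ge2}u_l\otimes\xi_l$, where
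\begin{equation}\label{mse}
\dot\xi_l=[D_wf-\alpha_lDH]\xi_l+D_\mu f\,\psi_l .
\end{equation}
This is the extended master stability equation of Ref.~\cite{SBN}, where the asymptotic size of $\xi_l$ defines the extended MSF. At the next order, $\eta^{(2)}=\sum_{j,k,l\ge2}\big(\sum_iu_{ji}u_{ki}u_{li}\big)u_l\otimes\xi_{jkl}$, with
\[
\dot\xi_{jkl}=[D_wf-\alpha_lDH]\xi_{jkl}+\tfrac12D^2f\big[(\xi_j,\psi_j),(\xi_k,\psi_k)\big]-\tfrac12\alpha_lD^2H[\xi_j,\xi_k].
\]
Every order separates in this way into $m$-dimensional master equations and products of Laplacian eigenvectors. We will prove the following.

{\bf Main result.} {\it Assume $i)$--$iii)$. Put
\begin{equation}\label{kappa}
\kappa=\begin{cases}(\ln N)^\theta&\text{for a vertex-transitive or uniformly random $d$-regular network},\\ N^{1/4}&\text{for any other network}.\end{cases}
\end{equation}
With probability tending to one as $N\to\infty$, the following holds whenever $\kappa\varepsilon\le c$, $\bar w(0)\in K$ and $\|\eta(0)\|_2\le c$. The solution of Eq.~(\ref{net}) exists for all $t\ge0$, and for every $n\ge0$,
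\begin{equation}\label{main}
\max_i\Big|\eta_i(t)-\sum_{j=1}^n\eta_i^{(j)}(t)\Big|\le(C\kappa\varepsilon)^{n+1}+Ce^{-\nu t}\|\eta(0)\|_2 .
\end{equation}
Moreover,
\begin{equation}\label{rms}
\bigg|\,\|\eta(t)\|_2-\Big(\sum_{l\ge2}|\xi_l(t)|^2\Big)^{1/2}\bigg|\le C\kappa\varepsilon\,\|\delta\mu\|_2+Ce^{-\nu t}\|\eta(0)\|_2 .
\end{equation}
The exceptional event does not depend on $f$, $H$, $g$ or $\varepsilon$.}

For $n=0$, Eq.~(\ref{main}) says that after a transient every unit stays within $C\kappa\varepsilon$ of the average forever. Equation~(\ref{rms}) is the square-sum formula of Ref.~\cite{SBN}, now for the nonlinear system and with a controlled remainder.

{\it Conditions for Stable Synchronization ---}
We first give a deterministic condition. Let $T_k$ be the Chebyshev polynomials, and let $uv$ denote the node-wise product of $u,v\in\R^N$. We call a norm $\|\cdot\|_*$ on $\R^N$ {\it $M$-admissible} if
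\begin{eqnarray}
&&\|u\|_\infty\le\|u\|_*\le\|u\|_2,\qquad\|\one\|_*=1,\label{A1}\\
&&\|uv\|_*\le M\|u\|_*\|v\|_*,\label{A2}\\
&&\|T_k(W)u\|_*\le M(1+k)^M\|u\|_*,\qquad k\ge1.\label{A3}
\end{eqnarray}
For vector-valued fields we take the maximum over components. Both $\Pi$ and $L$ are bounded in such a norm. We show that Eqs.~(\ref{main}) and~(\ref{rms}) hold, with constants that also depend on $M$, if $\kappa\varepsilon$ is replaced by
\[
r=\|\delta\mu\|_*+|\bar\mu-\mu_0|
\]
and $r\le c$.

Since $\bar w$ is not an orbit of the nominal unit, we begin by extending Eq.~(\ref{stab}). Choose $T$ so that the time-$T$ flow maps $K$ into its interior and $\gamma e^{-\lambda T}\le1/4$. Call a path $s$ a $\delta$-orbit if $s(0)\in K$ and $|\dot s-f(s,\mu_0)|\le\delta$. By Gronwall's inequality, it stays within $C\delta$ of a true orbit on $[0,T]$. For small $\delta$ it is back in $K$ at time $T$, and the argument repeats on each interval $[jT,(j+1)T]$. By continuity and compactness, we can fix $\delta$ so that the transition matrix over each such interval has norm at most $1/2$, for all $|\bar\mu-\mu_0|\le\delta$ and all complex $\alpha$ within $\delta$ of $[ga,gb]$. For these values, along every $\delta$-orbit,
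\begin{equation}\label{robust}
\|\Phi_\alpha(t,\tau)\|\le Ce^{-2\nu(t-\tau)},\qquad 2\nu=(\ln2)/T .
\end{equation}

Fix a smooth cutoff $\chi$ that equals one on $[a,b]$ and is supported within $\frac12\min(a,\delta/g)$ of this interval. On fields of mean zero, the propagator $U(t,\tau)$ of the homogeneous linear part of Eq.~(\ref{var}) is the function $x\mapsto\chi(x)\Phi_{gx}(t,\tau)$ evaluated at $L$. By Eq.~(\ref{robust}) and Cauchy's estimate, its $j$th derivative is at most $C_je^{-2\nu(t-\tau)}$. Its coefficients in the basis $T_k(1-x)$ are Fourier coefficients in the angle $\arccos(1-x)$, so they decay faster than any power of $k$. Equation~(\ref{A3}) therefore gives
\begin{equation}\label{prop}
\|U(t,\tau)u\|_*\le Ce^{-2\nu(t-\tau)}\|u\|_* .
\end{equation}
The same bound holds in the Euclidean norm, because $L$ is symmetric.

We now write Eq.~(\ref{var}) as
\begin{equation}\label{duh}
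\eta(t)=U(t,0)\eta(0)+\int_0^tU(t,\tau)\big[D_\mu f\,\delta\mu+R\big]d\tau .
\end{equation}
By analyticity and Eq.~(\ref{A2}), the Taylor term of degree $j$ in $R$ is a $j$-linear map of $(\eta,\delta\mu)$ with norm at most $C^j$. Hence, for small $\rho$ and $\|\eta\|_*,r\le\rho$, we have $\|R\|_*\le C\rho^2$, and $R$ is $C\rho$-Lipschitz in $\eta$ in both $\|\cdot\|_*$ and $\|\cdot\|_2$. Equations~(\ref{mean}) and~(\ref{A1}) also show that $\bar w$ is then a $\delta$-orbit. As long as $\|\eta\|_*\le\rho$, Eq.~(\ref{duh}) thus gives
\[
\|\eta(t)\|_*\le C\big(\|\eta(0)\|_*+r+\rho^2\big).
\]
Choosing first $\rho$ and then $c$ small makes the right side less than $\rho/2$. The value $\rho$ is therefore never reached, and the solution exists for all time.

By induction, $\sup_t\|\eta^{(j)}\|_*$ is at most the term of degree $j$ in the power series $y(r)$ defined by
\[
y=Cr+\sum_{k\ge2}C^k(y+r)^k,\qquad y(0)=0 .
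\]
The implicit function theorem makes $y$ analytic at $r=0$, so $\sup_t\|\eta^{(j)}\|_*\le(Cr)^j$. For small $r$ the sum $\eta^\circ=\sum_j\eta^{(j)}$ converges absolutely and solves Eq.~(\ref{duh}) with zero initial value. Subtracting the equations for $\eta$ and $\eta^\circ$, and using Gronwall's inequality with $C\rho\le\nu$, we obtain
\[
\|\eta(t)-\eta^\circ(t)\|_2\le Ce^{-\nu t}\|\eta(0)\|_2 .
\]
Together with Eq.~(\ref{A1}), this proves Eq.~(\ref{main}). Along $\eta^\circ$ we also have $\|R\|_2\le Cr(\|\eta^\circ\|_2+\|\delta\mu\|_2)$. Equation~(\ref{duh}) then gives first $\|\eta^\circ\|_2\le C\|\delta\mu\|_2$ and next $\|\eta^\circ-\eta^{(1)}\|_2\le Cr\|\delta\mu\|_2$, which proves Eq.~(\ref{rms}).

The convex hull of $\pm\one$ and the Euclidean unit ball defines a $1$-admissible norm, which yields the range $\varepsilon\lesssim N^{-1/2}$. To prove the main result, it remains to construct an admissible norm, with $M$ depending only on $p$, in which each component of $z=(z_1,\dots,z_N)$ has norm at most $C\kappa$.

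{\it Diagrams for the Mismatch ---}
We will estimate explicit polynomials in $z$ by probabilistic means and keep everything else in the Euclidean ball. A splitting of this kind is familiar from differential equations with random data or forcing~\cite{BDD}. Tree expansions and graph sums have also been used to analyze iterations with large random matrices~\cite{AMP}. Here we need bounds up to an order that grows with $N$.

The $p$ components of $z$, each a vector in $\R^N$, are called {\it letters}. A {\it word} is a formal expression built from letters by the operations
\[
(X,Y)\mapsto XY,\qquad X\mapsto Q_kX=T_k(W)(X-\E X),\quad k\ge1,
\]
where $\E$ averages over $z$ with the network fixed. Let $n(X)$ be the number of letters in $X$, counted with repetition. Define a weight by $\omega=1$ on letters and
\[
\omega(XY)=2\omega(X)\omega(Y),\qquad\omega(Q_kX)=(1+k)\omega(X).
\]
Then $n(X)\le1+\log_2\omega(X)$, and the indices $k$ occurring in $X$ add up to at most $\omega(X)$. Fix an integer $\sigma$ with $2^\sigma\ge4p+6$. We have
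\begin{equation}\label{count}
\sum_X\omega(X)^{-\sigma}\le2p .
\end{equation}
Indeed, the sums $Z_j$ over words of nesting depth at most $j$ satisfy $Z_0=p$ and $Z_{j+1}\le p+2^{-\sigma}(Z_j^2+3Z_j)$, so $Z_j\le2p$ by induction.

Each word has a rooted tree. A letter is a single vertex carrying that letter. A product glues two roots. The operation $Q_k$ attaches a new root by an edge carrying $T_k(W)$. Call a partition $P$ of the letters of $X$ {\it linked} if there is no subword $Q_kY$ for which the letters of $Y$ form a union of blocks. The {\it diagram} of $P$ is obtained from the tree by identifying vertices that carry letters of the same block. Its value $v_P(i)$ is the sum, over all labelings of its vertices by nodes with the root labeled $i$, of the product of the matrix entries on its edges. If $\mathrm{cum}(P)$ is the product of the joint cumulants of the blocks, then
\begin{equation}\label{wick}
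\E X=\sum_{P\ \mathrm{linked}}\mathrm{cum}(P)\,v_P .
\end{equation}
Without the centerings in $Q_k$ this is the moment--cumulant formula, summed over all $P$, since joint cumulants of entries at different nodes vanish. To include the centerings, we prove the corresponding formula for products of words evaluated at arbitrary nodes, by induction on the number of $Q$'s. In an outermost factor $Q_kY$, the term containing $Y$ produces all partitions allowed by the remaining $Q$'s. The term containing $\E Y$ produces those among them in which the letters of $Y$ form a union of blocks. The difference leaves exactly the linked partitions.

No edge of a linked diagram disconnects it, because some block joins the two sides of that edge in the tree. We can therefore use the following theorem of Bai and Silverstein and of Mingo and Speicher~\cite{MS}. If a connected multigraph, with loops allowed, has no cutting edge, and each edge carries an $N\times N$ matrix of operator norm at most one, then the sum over all vertex labelings of the product of entries has modulus at most $N$. Applied to $q$ copies of a linked diagram glued at their roots, this gives $|\sum_iv_P(i)^q|\le N$. Letting $q\to\infty$ through even values, we find
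\begin{equation}\label{unit}
\|v_P\|_\infty\le1
\end{equation}
for every symmetric $W$ with $\|W\|_2\le1$. Consequently, for a word with $n$ letters,
\begin{equation}\label{mom}
\|\E X\|_\infty\le\sum_P|\mathrm{cum}(P)|\le(2n)^{\theta n}.
\end{equation}
In the Gaussian case only pairings contribute, and the sum is at most $2^{n/2}(n-1)!!$. In general it is at most $\sum_k\frac{n!}{k!}\binom{n-1}{k-1}\le2^nn!$.

{\it Diagrams on Random Regular Networks ---}
On a vertex-transitive network, $v_P$ is a constant vector by symmetry. We now show that on a random regular network it is constant up to a vector whose {\it Euclidean} norm does not grow with $N$. We work in the configuration model, in which $Nd$ half-edges are paired uniformly at random, and denote its average by $\langle\cdot\rangle$. If the indices $k$ in a linked diagram add up to $D$, we claim that
\begin{equation}\label{flat}
\big\langle\|\Pi v_P\|_2^2\big\rangle\le2^{11}D^4 .
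\end{equation}
The proof adapts to diagrams the polynomial method that Chen, Garza-Vargas, Tropp and van Handel developed for traces~\cite{CGTV}.

The case $D=0$ is trivial, so let $\ell=2D\ge2$. Whenever the ball of radius $D$ around node 1 is a tree, $v_P(1)$ takes one and the same value $v_\infty$. This event has probability tending to one. By Eq.~(\ref{unit}), the quantity $F_N=\langle(v_P(1)-v_\infty)^2\rangle$ thus lies in $[0,4]$ and tends to zero. The left side of Eq.~(\ref{flat}) is at most $NF_N$.

Expand each $T_k(W)$ in powers of the adjacency matrix. Then $(v_P(1)-v_\infty)^2$ becomes a linear combination of counts of rooted homomorphisms from connected graphs with at most $\ell$ edges. Sort these by the shape of their image, which has $e\le\ell$ edges and $o\le e+1$ nodes. For $N\ge\ell$, this expresses $F_N$ as a linear combination, with coefficients independent of $N$, of the terms
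\[
\frac{(N-1)\cdots(N-o+1)}{\prod_{j=1}^e(Nd-2j+1)}
=\frac{x^{e-o+1}\prod_{j=1}^{o-1}(1-jx)}{d^e\prod_{j=1}^e[1-(2j-1)x/d]},\qquad x=\frac1N .
\]
Hence $F_N=V(1/N)/G(1/N)$, where $G(x)=\prod_{j=1}^\ell[1-(2j-1)x/d]$ and $V$ is a polynomial of degree at most $\ell$. We have $V(0)=0$, and $|V(1/N)|\le4$ for all even $N\ge\ell$.

Let $x_0=1/(4\ell^2)$, and let $S$ be the maximum of $|V|$ on $[0,x_0]$. Markov's inequality for polynomials gives $|V'|\le2\ell^2S/x_0$ on this interval. Every point of the interval is within $x_0^2$ of some $1/N\le x_0$ with $N$ even. Therefore $S\le4+2\ell^2x_0S=4+S/2$, so $S\le8$ and $|V'|\le64\ell^4$. For $N\ge4\ell^2$ we have $G(1/N)\ge1-\ell^2/(dN)\ge1/2$, and thus $NF_N\le128\ell^4$. For smaller $N$ we simply have $NF_N\le16\ell^2$. This proves Eq.~(\ref{flat}).

{\it Construction of the Norm ---}
Call a word {\it light} if $\omega(X)\le N$. By Eq.~(\ref{count}) there are at most $2pN^\sigma$ light words. Put $h=\sigma+2$ and $\beta=C_0\kappa$, where $C_0$ is large and depends only on $p$. We show that, with probability tending to one, all light words satisfy
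\begin{equation}\label{good}
\|X\|_\infty\le\beta^{n(X)},\qquad\|\Pi\,\E X\|_2\le\beta^{n(X)}\omega(X)^h .
\end{equation}

For the first bound, let $n=n(X)$ and let $q$ be the smallest even integer with $nq\ge(\sigma+3)\ln N$. Since $n\le1+\log_2N$, we have $nq\le C_1\ln N$, with $C_1$ depending only on $p$. Choose $C_0$ so that $\beta\ge e(2C_1\ln N)^\theta$. The power $X^q$ is a word with $nq$ letters, so Eq.~(\ref{mom}) gives
\[
\Pr\big(|X_i|>\beta^n\big)\le\big[(2nq)^\theta/\beta\big]^{nq}\le N^{-\sigma-3}.
\]
Summing over nodes and light words, the first bound fails with probability at most $2p/N^2$, on any network. Our choice of $C_0$ also ensures $(2n)^\theta\le\beta/e$, and hence $\|\E X\|_\infty\le\beta^n$.

For the second bound we may assume $n\ge2$, since $\E X=0$ when $n=1$. On a vertex-transitive network $\Pi\,\E X=0$. On an arbitrary network, Eq.~(\ref{mom}) gives $\|\Pi\,\E X\|_2\le\sqrt N(2n)^n$. This is at most $(C_0N^{1/4})^n$: for $n\le4$ it suffices that $C_0\ge8$, and for $n\ge4$ that $2(1+\log_2N)\le C_0N^{1/8}$.

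In the configuration model, Eqs.~(\ref{wick}), (\ref{mom}) and~(\ref{flat}) and Minkowski's inequality give
\[
\big\langle\|\Pi\,\E X\|_2^2\big\rangle\le2^{11}(2n)^{2\theta n}\omega(X)^4 .
\]
For light words with $n\ge2$ we have $[(2n)^\theta/\beta]^n\le(2n)^2e^{2-n}\beta^{-2}\le C\beta^{-2}$. By Chebyshev's inequality and Eq.~(\ref{count}), the second bound fails with probability at most
\[
C\beta^{-4}\sum_X\omega(X)^{4-2h}=O\big((\ln N)^{-2}\big).
\]
The uniform $d$-regular graph is the configuration model conditioned on being simple, an event whose probability is bounded below for fixed $d$~\cite{Bol}. The same conclusion therefore holds for it.

Assume now Eq.~(\ref{good}), and put $\hat X=\beta^{-n(X)}\omega(X)^{-h}X$. Define the unit ball of $\|\cdot\|_*$ as the convex hull of the Euclidean unit ball, the vectors $\pm\one$, and the vectors $\pm\hat X$ for light $X$. All these generators have maximum norm at most one, which gives Eq.~(\ref{A1}). It suffices to check Eqs.~(\ref{A2}) and~(\ref{A3}) on the generators.

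Multiplication by $\one$ changes nothing, and multiplication by any generator preserves the Euclidean ball. If $XY$ is light, then $\hat X\hat Y=2^h\widehat{XY}$. If $X$ and $Y$ are light but $XY$ is not, then $\omega(X)\omega(Y)>N/2$, and so $\|\hat X\hat Y\|_2\le\sqrt N(2/N)^h\le2^h$.

The operator $T_k(W)$ fixes $\one$ and preserves the Euclidean ball. If $Q_kX$ is light, we write
\[
T_k(W)X=Q_kX+T_k(W)\Pi\,\E X+\Big(\frac1N\sum_i\E X_i\Big)\one ,
\]
which gives $\|T_k(W)\hat X\|_*\le(1+k)^h+2$. If $X$ is light but $Q_kX$ is not, then $\omega(X)>N/(1+k)$, and so $\|T_k(W)\hat X\|_2\le\sqrt N\,\omega(X)^{-h}\le(1+k)^h$.

The norm is thus $M$-admissible with $M=2^h$. Every letter has norm at most $\beta$, so $r\le C\kappa\varepsilon$. Since the event~(\ref{good}) involves only $L$ and $z$, the main result is proved.

{\it Examples of Application ---}
Consider first the example of Ref.~\cite{SBN}: Lorenz units with $H(w)=w$ and mismatch in the Rayleigh parameter. Let $K$ be a trapping ellipsoid, and let $\Lambda$ be the maximum over $K$ of the largest eigenvalue of the symmetric part of $D_wf$. Then $\|\Phi_\alpha(t,\tau)\|\le e^{(\Lambda-\alpha)(t-\tau)}$. The main result therefore applies to almost every $3$-regular network once $g>\Lambda/(1-2\sqrt2/3)$. The next three examples show that the result is sharp.

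{\it The logarithm is needed.} Take a regular graph and any units with an additive scalar parameter, $f(w,\mu)=f_0(w)+\mu B$ with $B\ne0$. If the states stay in a fixed bounded set, then $\dot\eta_i=B\,\delta\mu_i+O(\max_j|\eta_j|)$. Averaging over time gives
\[
\limsup_{t\to\infty}\max_j|\eta_j|\ge c\max_i|\delta\mu_i| .
\]
With probability tending to one, the right side has order $\varepsilon\sqrt{\ln N}$ for the Gaussian law and $\varepsilon\ln N$ for the Laplace law. Neither value of $\theta$ can be lowered.

{\it Randomness is needed.} Take $f=-(1+\zeta)w+\mu$, $H=-w$, $g=1$ and $\mu_0=0$ on a random $d$-regular graph, with $2\sqrt{d-1}/d<\zeta<1$. Assumption $ii)$ holds for $b<1+\zeta$, and all solutions converge to $w=(\zeta+W)^{-1}\mu$. With probability tending to one, some node has a tree neighborhood of radius $J+2$, where $J=\lfloor c\ln N\rfloor$. Put $w_j=\phi_k$ at distance $k\le J$ from this node and $w_j=0$ elsewhere, where
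\[
\phi_0=1,\qquad\phi_1=-\zeta,\qquad(d-1)\phi_{k+1}+\zeta d\,\phi_k+\phi_{k-1}=0 .
\]
Both characteristic roots lie in $(-1,0)$, so $\phi_k$ decays exponentially. The vector $\mu=(\zeta+W)w$ vanishes except at distances $J$ and $J+1$, where its entries are $O(N^{-c})$. This polynomially small mismatch produces an error of order one.

{\it The exponent $1/4$ is needed if links of either sign are allowed.} Take units $\dot x=-x+\mu$, $\dot y=-y+x^2$, with $H(w)=w$, $g=1$, $\mu_0=0$ and standard Gaussian $z_i$. For odd $N$, split the nodes other than node 1 into equal halves $V_\pm$. Let $u$ be the unit vector along $\Pi[1,0,\dots,0]^T$, and let $v=\pm(N-1)^{-1/2}$ on $V_\pm$, with $v_1=0$. Let $L$ have eigenvalue 1 on $u+v$ and on the zero-sum vectors supported in $V_+$. Let it have eigenvalue 2 on $u-v$ and on those supported in $V_-$. All assumptions hold, and solutions converge to $x=\varepsilon(I+L)^{-1}z$, $y=(I+L)^{-1}x^2$. In probability, $x_1=O(\varepsilon)$, while $x_j$ equals $\varepsilon z_j/2$ on $V_+$ and $\varepsilon z_j/3$ on $V_-$ up to $O(\varepsilon N^{-1/2})$. Hence $u\cdot x^2=O(\varepsilon^2)$ and $v\cdot x^2=(5/72+o(1))\varepsilon^2\sqrt N$. Since $(I+L)^{-1}u=(5u+v)/12$,
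\[
y_1-\bar y=\big(5/864+o(1)\big)\,\varepsilon^2\sqrt N ,
\]
which diverges when $\varepsilon N^{1/4}\to\infty$.

{\it Summary and Discussion ---}
We have turned the linear theory of Ref.~\cite{SBN} into a convergent expansion for the nonlinear network, valid at every node and for all time throughout the uniformly stable region of the MSF. For Gaussian mismatch on random regular and vertex-transitive networks, its range of validity is $\varepsilon\lesssim(\ln N)^{-1/2}$ instead of $\varepsilon\lesssim N^{-1/2}$. At a given precision $\varepsilon$, the number of units covered thus grows from order $\varepsilon^{-2}$ to $\exp(c\,\varepsilon^{-2})$. The proof also locates the obstacle on other networks. The centered nonlinear terms obey logarithmic bounds on every undirected network. What can be amplified by a power of $N$ is their mean, when it varies from node to node with the local structure.

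We have not treated directed networks or the bursting regime, in which Eq.~(\ref{stab}) fails. Our master equations are driven by the true average $\bar w$. After the transient, Eq.~(\ref{mean}) shows that $\bar w$ solves $\dot s=f(s,\bar\mu)$ up to a defect $O(\kappa^2\varepsilon^2)$, but we neither use nor prove the shadowing conjectured in Ref.~\cite{SBN}. The optimal power of $\ln N$ for bounded mismatch, and the optimal exponent for irregular networks with positive weights, remain open.

\end{document}
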